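\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\N}{\mathcal{N}}

\begin{document}

\title{\Large\textbf{Recovering Consideration Sets and Associative Networks from a Single Menu}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that market shares on one fixed menu reveal what consumers consider, even when the distribution of consideration sets depends in an arbitrary way on the prices of all products. The only exclusion restriction is that the value of the default option does not affect which products are considered. With quasilinear preferences and full price variation, tastes and consideration are both nonparametrically identified under a generic condition on tastes. With mixed logit preferences and bounded random coefficients, arbitrarily small variation is enough, consideration may be correlated with tastes through latent classes, and the share of the default alone identifies the distribution of consideration sets. Counterexamples show that the main assumptions cannot be dropped. We use these results to recover associative networks without any variation in availability.

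\medskip
\textit{Keywords}: consideration set, associative network, identification, mixed logit, default option

\medskip
\textit{JEL}: C35, D12, D91
\end{abstract}

\section{Introduction}

A product may sell poorly because consumers dislike it or because they never think of it. The two explanations call for different policies, and telling them apart is the central identification problem in the study of limited attention. It is hardest when prices move both preferences and attention, and when attention to one product spills over to others.

Take a household that can renew its electricity contract or switch to a rival tariff. When one supplier cuts its price, its tariff becomes a better deal. It also climbs the comparison website, pushes other tariffs off the first page, and reminds the household of similar suppliers. Every price can thus affect the consideration of every product. The analyst sees only market shares, and the list of tariffs never changes.

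Li, Tang, and Zhang (2026, henceforth LTZ) model such spillovers by an associative network. They identify it by varying which products are available and which are observable. They name this data requirement as the first limitation of their approach, and they ask whether exclusion restrictions or asymmetric demand responses could be used instead. The existing results of that kind restrict how consideration sets are formed, or they need instruments that move attention alone.

We show that neither is necessary. With $n$ products, we let the distribution of consideration sets be $2^n-1$ unknown functions of all $n$ prices. We require one scalar, the value of the default, to vary without affecting consideration. In the example this is the renewal price. It changes the gain from switching, but not which rivals come to mind.

Section \ref{sec:model} introduces the model, and Section \ref{sec:id} presents three identification theorems.
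\begin{itemize}
\item Theorem \ref{thm:np} uses no functional form beyond quasilinearity. Under a generic condition on tastes, full price variation identifies the taste distribution and the entire consideration rule.
\item Theorem \ref{thm:logit} needs only an arbitrarily small open set of prices and default values. Preferences are mixed logit with an unknown, compactly supported mixing distribution. Consideration may be correlated with tastes through an unknown finite number of latent classes. No rank or genericity condition is imposed.
\item Theorem \ref{thm:local} is both local and nonparametric. Under rank conditions, it splits every price response into an attention effect and a preference effect.
\end{itemize}
The section closes with counterexamples. Section \ref{sec:ext} lets the value of the default determine whether the consumer looks at the market at all. Section \ref{sec:app} recovers associative networks and thereby answers the question of LTZ for markets in which the value of the default varies. Section \ref{sec:conclusion} discusses limitations. All proofs are in the Appendix.

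\subsection{Related Literature}

The closest paper is Abaluck and Adams-Prassl (2021), from whom we take the idea of reading attention from failures of Slutsky symmetry. They study independent consideration of each product as a function of its own characteristics, all-or-nothing consideration triggered by the default, and a hybrid of the two. None of these lets one rival's price draw attention to another. When the default has a price, all three rules are special cases of the model in Section \ref{sec:ext}. In exchange for this generality, we need the value of the default to vary and, in Theorem \ref{thm:np}, a generic condition on tastes.

Barseghyan, Molinari, and Thirkettle (2021) obtain point identification with a scalar preference parameter and single crossing. They let consideration depend on the default's regressor or on each product's own regressor. Agarwal and Somaini (2025) allow general correlation between tastes and choice sets. They need one set of instruments that moves only preferences and another that moves only choice sets, and they show that both are necessary in their model. We use no instrument of the second kind, and we pay for this by limiting the correlation (see Example \ref{ex:classes}). Aguiar and Kashaev (2021) use repeated choices by the same person. Manzini and Mariotti (2014) and LTZ vary the menu. To our knowledge, no earlier result point identifies unrestricted price-dependent consideration from shares on a single menu.

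Allen (2024) shows that, with unrestricted tastes and bounded price variation, an unconsidered product cannot be told apart from a strongly disliked one. Our theorems respect this obstacle. The first uses unbounded variation, the second bounds the random coefficients, and the local part of the third makes no claim about levels of consideration. Bhattacharya and Martin (2026) identify the welfare effects of price changes when consideration is stable, and bound them when it contracts as prices rise. They also point out that income effects break Slutsky symmetry. Theorem \ref{thm:logit} does not use symmetry.

Several of our tools are borrowed. Proposition \ref{prop:reform} is the competing risks identity of Tsiatis (1975). Removing alternatives by sending their prices to infinity is familiar from Heckman and Honor\'e (1990). Fox, Kim, Ryan, and Bajari (2012) exploit the analyticity of mixed logit, and rank factorizations are standard for finite mixtures (Hu, 2008). The new steps are Lemmas \ref{lm:rigid} and \ref{lm:separate}, which remove the need to restrict how mixture weights depend on prices.

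\section{Preliminaries}

There is a fixed set of products $X=\{1,\dots,n\}$ and a default option $a^*$. Prices are $p\in\R^n$. A scalar $t$ shifts the value of the default. For instance, $t$ may be minus its price. The analyst knows the market shares $\rho(p,t)=(\rho_j(p,t))_{j\in X}$ on a set $P\times T$, where $P\subseteq\R^n$ is an open box and $T$ is an open interval. Either may be unbounded. The share of the default is $\Phi=1-\sum_j\rho_j$.

Let $\one$ denote a vector of ones. A \emph{diagonal line} is a set $\{p+u\one:u\in\R\}$, and a \emph{diagonal segment} is a nondegenerate interval in such a line. An object is \emph{identified} in a class of models if any two models in the class that generate the same data agree on it.

\section{Price-Dependent Consideration}\label{sec:model}

\textbf{Consideration.} A \emph{consideration rule} $\sigma$ assigns to each $p$ a probability distribution $\sigma(\cdot|p)$ over subsets of $X$, continuously in $p$. The consumer draws her consideration set $\Gamma$ from $\sigma(\cdot|p)$ and chooses the best option in $\Gamma\cup\{a^*\}$. The rule does not depend on $t$, and it is otherwise unrestricted.

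\medskip
\textbf{Associative networks.} The procedure of LTZ gives one such rule. Let $Y\supseteq X$ be a finite set of observable alternatives, where those in $Y\setminus X$ are unavailable. Let $\N$ be a reflexive relation on $Y$ with transitive closure $\N^+$. Each $x\in Y$ is noticed independently with probability $\pi_x(p)\in(0,1)$. If $I$ is the set noticed, then $\Gamma=\N^+(I)\cap X$. Here the default can beat a considered product, like the outside option in the applications of LTZ.

\medskip
\textbf{Quasilinear preferences.} Product $j$ yields $v_j-p_j$ and the default yields $t$. The vector $v$ has distribution $F$. Write
\[
F_C(x)=\Pr(v_j\le x_j\text{ for all }j\in C),\qquad F_\emptyset=1.
\]
We maintain that $v$ has a positive density and that each $F_C$ is infinitely differentiable. The demand of consumers who consider $C$ is $D^C(p+t\one)$, where $D^C_j=0$ for $j\notin C$, and otherwise
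\[
D^C_j(x)=\Pr\bigl(v_j-x_j>0\text{ and }v_j-x_j\ge v_k-x_k\text{ for all }k\in C\bigr).
\]

\textbf{Bounded logit preferences.} Product $j$ yields $\delta_j-\alpha_jp_j+\varepsilon_j$ and the default yields $\beta t+\varepsilon_0$, with independent standard Gumbel shocks. The vector $(\delta,\alpha,\beta)$ has an arbitrary distribution $Q$ whose support is a compact subset of $\R^n\times(0,\infty)^n\times(0,\infty)$. Consumers who consider $C$ choose $j\in C$ with probability
\begin{equation}\label{eq:logit}
\int\frac{e^{\delta_j-\alpha_jp_j}}{e^{\beta t}+\sum_{k\in C}e^{\delta_k-\alpha_kp_k}}\,dQ.
\end{equation}
Random coefficients on fixed characteristics are absorbed in $\delta$. The analyst knows neither $Q$ nor any bound on its support.

\begin{definition}
A \emph{population} consists of finitely many unobserved classes. Class $h$ has a mass $m_h$, a taste distribution, and a consideration rule $\sigma_h$. Within a class, tastes and consideration are independent. The population is \emph{quasilinear} or \emph{bounded logit} if every class has preferences of that kind. Its aggregate rule is $\sigma=\sum_hm_h\sigma_h$.
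\end{definition}

Classes let consideration depend on tastes. For example, each consumer may have her own associative network, correlated with her tastes in any way. Since there are finitely many networks, each can be treated as a class.

\section{Identification Theorems}\label{sec:id}

\subsection{Reformulation}

\begin{proposition}\label{prop:reform}
Under quasilinear preferences, $\frac{d}{du}D^C(x+u\one)=-\nabla F_C(x+u\one)$. Hence, in a population with one class,
\begin{equation}\label{eq:reform}
\Phi(p,t)=\sum_{C\subseteq X}\sigma(C|p)F_C(p+t\one),\qquad
-\frac{\partial\rho}{\partial t}(p,t)=\sum_{C\subseteq X}\sigma(C|p)\nabla F_C(p+t\one).
\end{equation}
\end{proposition}

As $t$ moves, the data trace out a mixture of the functions $F_C$ along one diagonal line. They also trace out the \emph{same} mixture of the gradients. The weights may change freely from one line to the next. The gradients, however, carry information about how $F$ changes across lines, and this links the lines together.

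\subsection{Nonparametric Identification}

\begin{definition}\label{def:regular}
A taste distribution $F$ is \emph{regular} if
\begin{enumerate}
\item[(i)] for a dense set of $p$, the $2^n$ functions $u\mapsto F_C(p+u\one)$ are linearly independent on $\R$;
\item[(ii)] no nontrivial linear combination of the $F_C$ vanishes, together with all its partial derivatives, on a diagonal line.
\end{enumerate}
\end{definition}

Both parts hold if the independence in (i) holds at every $p$. Call $F$ \emph{analytic} if each $F_C$ is real analytic. The next result shows that regularity is the typical case.

\begin{proposition}\label{prop:generic}
An analytic $F$ is regular if the independence in (i) holds at a single $p$. Moreover:
\begin{enumerate}
\item[(1)] in total variation, the regular distributions are dense among distributions with a density, and are open and dense among analytic ones;
\item[(2)] a normal $F$ is regular for every mean and almost every covariance matrix;
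\item[(3)] bounded logit preferences with $\alpha_1=\dots=\alpha_n=\beta$ almost surely are quasilinear, with a regular $F$.
\end{enumerate}
\end{proposition}

Tastes for products that are never compared cannot be learned. We therefore require that expensive rivals do not remove all attention from a group of products.

\begin{definition}
A rule $\sigma$ is \emph{persistent} if for every nonempty $A\subseteq X$ and $q\in\R^A$, there is a sequence of price vectors along which $p_A=q$, every price outside $A$ tends to $+\infty$, and $\Pr(A\subseteq\Gamma\,|\,p)$ stays bounded away from zero.
\end{definition}

Every associative network gives a persistent rule if each $\pi_j$, $j\in X$, depends only on $p_j$, because then $\Pr(A\subseteq\Gamma\,|\,p)\ge\prod_{j\in A}\pi_j(p_j)$.

\begin{theorem}\label{thm:np}
Let $(F,\sigma)$ and $(\tilde F,\tilde\sigma)$ be one-class quasilinear populations with the same market shares on $\R^n\times\R$. If $F$ is regular and $\sigma$ is persistent, then $\tilde F=F$ and $\tilde\sigma=\sigma$.
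\end{theorem}

The competing model need not be regular or persistent.

\medskip
\noindent\textbf{Proof sketch of Theorem \ref{thm:np}.} Take two products. Making one very expensive identifies the marginal distribution of the other. By (\ref{eq:reform}), on each diagonal line $\tilde F$ is then a linear combination of the known functions $F_C$, and $\nabla\tilde F$ is the same combination of their gradients. Differentiate the first relation across lines and subtract the second. What remains is a linear relation among the $F_C$, whose coefficients are the derivatives of the weights. Regularity forces these to vanish. The weights are therefore constant, and the boundary values of a distribution function give $\tilde F=F$. The general case is an induction over sets of products.

\subsection{Identification with Limited Data}

We now let $P\times T$ be as small as we like, and we allow several classes.

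\begin{theorem}\label{thm:logit}
In the class of bounded logit populations:
\begin{enumerate}
\item[(1)] the default share $\Phi$ on $P\times T$ identifies $\sigma(C|p)$ for all $C\subseteq X$ and $p\in P$;
\item[(2)] the shares $\rho$ on $P\times T$ identify the joint distribution of the consideration set and the choice, for all $p\in P$ and $t\in\R$.
\end{enumerate}
Among one-class populations with $\sigma(X|p)>0$ for some $p\in P$, the shares also identify the conditional demand (\ref{eq:logit}) for every $C$ and every $(p,t)\in\R^{n+1}$.
\end{theorem}

By part (2), aggregate shares contain the information of a survey that asks each consumer what she considered and what she bought. There are no exceptional tastes or rules, and the number of classes need not be known.

\medskip
\noindent\textbf{Proof sketch of Theorem \ref{thm:logit}.} Suppose product $k$ is extremely cheap. Consumers who consider $k$ then switch to the default at much higher values of $t$ than those who do not. Continued to complex $t$, the demands of the two groups have their singularities in disjoint vertical strips. By Liouville's theorem, no combination of the first can mimic a nonzero combination of the second. This is a statement about ranks of analytic matrices that do not involve $\sigma$. It therefore carries over from extreme prices, which are never observed, to a dense set of prices in $P$. Repeating the argument for each $k$ separates all consideration sets.

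\medskip
\noindent\textbf{Local variation without logit.} For a quasilinear population, define
\[
S(q,p)=\sum_hm_h\sum_{C\ne\emptyset}\sigma_h(C|q)\,D^{h,C}(p),
\]
where $D^{h,C}$ is the conditional demand of class $h$. This is demand at $t=0$ when attention is formed at prices $q$ and purchases are made at prices $p$. The effect of moving prices from $q$ to $p$ is the sum of a preference effect $S(q,p)-S(q,q)$ and an attention effect $S(p,p)-S(q,p)$.

\begin{definition}\label{def:rich}
A quasilinear population is \emph{rich} on $P$ if
\begin{enumerate}
\item[(i)] any linear combination of the functions $\sigma_h(C|\cdot)$, $C\neq\emptyset$, that vanishes on a diagonal segment in $P$ vanishes on $P$;
\item[(ii)] any linear combination $D$ of the $D^{h,C}$ whose total $\one\cdot D$ vanishes on a diagonal segment in $P$ vanishes on $P$.
\end{enumerate}
\end{definition}

For an example, write $\Lambda(z)=1/(1+e^{-z})$. Take one class with any network on $Y=X$, attention $\pi_j=\Lambda(a_j-b_jp_j)$, and independent values with $F_j(x)=\Lambda(c_jx)$. Suppose the positive numbers $b_j$ have distinct subset sums, and so do the $c_j$. Then the products $\prod_{j\in C}\pi_j$ are analytic and have distinct exponential rates along each diagonal line, and so do the $F_C$. The population is thus rich on $\R^n$. Richness typically fails when attention depends only on price differences. Theorems \ref{thm:np} and \ref{thm:logit} allow that case.

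\begin{theorem}\label{thm:local}
Let $0\in T$. In the class of quasilinear populations that are rich on $P$, the shares on $P\times T$ identify $S$ on $P\times P$. If $P=\R^n$, they identify the joint distribution of $\Gamma$ and $(v_j)_{j\in\Gamma}$ at every price vector.
\end{theorem}

\subsection{The Role of the Assumptions}

Some exclusion restriction is needed. Suppose consideration could depend freely on $t$. Take any continuous shares on a bounded domain with $\Phi\ge\epsilon>0$, and any $F$ with $F_j(p_j+t)\le\epsilon$ there. Let the consumer consider $\{j\}$ with probability $\rho_j(p,t)/(1-F_j(p_j+t))$, and nothing otherwise. This reproduces the shares. The other assumptions already matter with two products.

\begin{example}[Theorem \ref{thm:np} fails without regularity]
Let $v_j=\eta_j+\zeta$, where $\eta_1,\eta_2$ are standard logistic, $\zeta$ is Cauchy, and all three are independent. Put $d=x_1-x_2$ and $b(d)=1/(1-e^d)$. Partial fractions give $\Lambda(x_1)\Lambda(x_2)=b\Lambda(x_1)+(1-b)\Lambda(x_2)$. Averaging over $\zeta$ gives $F_{12}=bF_1+(1-b)F_2$ for $d\ne0$.

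Choose a smooth $\psi\not\equiv0$ with compact support in $(1,2)$ and $\int\psi=\int\psi b=0$. Define compactly supported functions of $d$ by
\[
\kappa_{12}'=\psi,\qquad\kappa_1'=-\psi b,\qquad\kappa_2'=-\psi(1-b).
\]
They sum to zero. Let $\Delta=\sum_{C\neq\emptyset}\kappa_C(d)F_C$. Since $\sum_C\kappa_C'F_C=0$, we have $\nabla\Delta=\sum_C\kappa_C\nabla F_C$. With $f$ and $f_1$ the densities of $v$ and $v_1$,
\[
\partial_1\partial_2\Delta=-\kappa_1'f_1-\kappa_{12}'\,\partial_1F_{12}+\kappa_{12}f.
\]
On the strip $1\le d\le2$, both $f$ and $f_1$ are of exact order $1/(1+x_1^2)$, and $0\le\partial_1F_{12}\le f_1$. Also, $\Delta$ vanishes off the strip and tends to zero at its ends. So for small $\epsilon$, $\tilde F=F+\epsilon\Delta$ is a taste distribution with the same marginals as $F$. Let $\sigma\equiv1/4$ and, with $d=p_1-p_2$, let
\[
\tilde\sigma(X|p)=\frac{1}{4(1+\epsilon\kappa_{12})},\qquad
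\tilde\sigma(\{j\}|p)=\frac14-\epsilon\kappa_j\tilde\sigma(X|p),\qquad
\tilde\sigma(\emptyset|p)=\frac14.
\]
The two models have the same $\partial\rho/\partial t$ by (\ref{eq:reform}). Since $\rho\to0$ as $t\to\infty$, they have the same shares everywhere.
\end{example}

In the next two examples, $\alpha_1=\alpha_2=\beta=1$, $y_j=e^{-p_j}$, and $P$ is bounded.

\begin{example}[Theorem \ref{thm:logit} fails without bounded coefficients]
For a group that considers $C$, let $\varphi(u)=\E\exp(-\sum_{k\in C}e^{\delta_k}u_k)$. Its demand for $j$ is
\[
-y_j\int_0^\infty\exp(-re^t)\,(\partial_j\varphi)(ry)\,dr.
\]
This is linear in $\varphi$ and involves only $\nabla\varphi$ on the ray through $y$. Put $a=1/(1+u_1)$ and $b=1/(1+u_2)$. Monomials in $a$ and $b$ correspond to independent gamma variables $e^{\delta_k}$. Suppose $c=y_2/y_1>1$ on $P$. Then
\[
\bigl[a^2+c^2b^2+(c-1)^2a^2b^2+2(c-1)a^2b\bigr]-\bigl[2c\,ab+2c(c-1)ab^2\bigr]=\bigl((u_2-cu_1)ab\bigr)^2,
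\]
and the right side has zero gradient on that ray. Build one population from each bracket, with one class per monomial. Within a class, a mass equal to $\epsilon$ times the coefficient considers the products appearing in the monomial, and the rest consider nothing. The two populations have the same shares. Some consumers in the first consider exactly one product, and none in the second do.
\end{example}

\begin{example}[Theorem \ref{thm:logit} fails with a continuum of classes]\label{ex:classes}
Let $\delta_1=\delta_2=d$. In one population, $d$ has a continuous, compactly supported density $g$. A consumer considers $X$ with probability $\epsilon$, and nothing otherwise. In another, $d$ is uniform on $[-L,L]$. Type $d$ considers $\{j\}$ with probability $2L\epsilon\lambda_j\,g(d+\log\lambda_j)$, where $\lambda_j=y_j/(y_1+y_2)$, and nothing otherwise. For large $L$ and small $\epsilon$ these are probabilities, and the substitution $d'=d+\log\lambda_j$ shows that the shares coincide.
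\end{example}

\section{Extension: Attention Triggered by the Default}\label{sec:ext}

A high renewal price may be what prompts a household to look at the market in the first place. Suppose the consumer keeps the default without looking with probability $1-\mu(t)$, where $\mu:\R\to(0,1]$ is unknown. Otherwise she behaves as before. Shares are then $\mu(t)\rho(p,t)$, and every price in the market, including the default's, affects consideration.

\begin{proposition}\label{prop:wake}
Let $(F,\sigma,\mu)$ and $(\tilde F,\tilde\sigma,\tilde\mu)$ be one-class quasilinear models with the same shares on $\R^n\times\R$. If $F$ is regular and $\sigma$ is persistent, then $\tilde F=F$ and $\tilde\mu(t)\tilde\sigma(C|p)=\mu(t)\sigma(C|p)$ for all $C\ne\emptyset$, $p$, and $t$.
\end{proposition}

The distribution of consideration sets is thus still identified. The hybrid rule of Abaluck and Adams-Prassl (2021) is the special case $\sigma(C|p)=\prod_{j\in C}\pi_j(p_j)\prod_{j\notin C}(1-\pi_j(p_j))$.

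\section{Applications}\label{sec:app}

Theorems \ref{thm:np} and \ref{thm:logit} recover $\sigma$ without assuming that it comes from a network. The network model can therefore be tested, and its parameters can then be read from $\sigma$.

\begin{corollary}\label{cor:det}
Suppose $\sigma$ comes from an associative network on an unknown set $Y\supseteq X$. At any one price vector, $\sigma(\cdot|p)$ determines the restriction of $\N^+$ to $X$. For each nonempty $B\subseteq X$, it also determines
\[
\gamma_B(p)=\prod_{x\in Y:\ \N^+(x)\cap X=B}\bigl(1-\pi_x(p)\bigr).
\]
\end{corollary}

For $Y=X$, this is the information about the network and attention that Theorem 2 of LTZ extracts from all $2^n$ patterns of availability. Here the menu is fixed, tastes are heterogeneous, and attention depends on all prices. Unavailable alternatives need not be recorded.

LTZ also study networks in which each link $(j,k)$ is active independently with probability $\ell_{jk}$. This is the independent cascade of Kempe, Kleinberg, and Tardos (2003). In this case one menu reveals the direct links, and not merely their transitive closure.

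\begin{corollary}\label{cor:rand}
Let $Y=X$, and let links be independent with $\ell_{jk}<1$ for $j\ne k$. Suppose each $\pi_j$ is a nonconstant function of $p_j$ alone on $P$. Then $\sigma$ on $P$ determines every $\ell_{jk}$, and every $\pi_j$ on $P$.
\end{corollary}

A deterministic network can also be recovered locally, with no logit assumption.

\begin{corollary}\label{cor:local}
Let $0\in T$. Consider the one-class quasilinear populations that are rich on $P$ and whose rule comes from a network on $Y=X$, with each $\pi_j$ a nonconstant function of $p_j$ alone on $P$. In this class, the shares on $P\times T$ identify $\N^+$.
\end{corollary}

Finally, under Theorem \ref{thm:np} both $F$ and $\sigma$ are known. So are demand and the distribution of consumer surplus under any other consideration rule that is independent of tastes. This covers informing consumers about all products, and adding or cutting the links studied in the branding and platform applications of LTZ.

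\section{Conclusion}\label{sec:conclusion}

Variation in the value of the default can replace both menu variation and a model of how consideration sets are formed. Three limitations remain.

First, we take the share function as known. Endogenous prices and unobserved demand shocks must be handled before our results apply.

Second, identification does not guarantee precise estimation. Theorem \ref{thm:np} uses extreme prices, and Theorem \ref{thm:logit} uses analytic continuation. We expect estimation to be severely ill-posed unless the rule has further structure, such as that in Corollary \ref{cor:rand}.

Third, the value of the default must vary. Without some exclusion, an unrestricted rule is not identified. We do not settle whether associative networks with own-price attention are identified when the value of the default is constant.

\appendix
\section{Appendix}

\begin{proof}[Proof of Proposition \ref{prop:reform}]
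The case $C=\emptyset$ is trivial. Otherwise let $Z=\max_{k\in C}(v_k-x_k)$. For $a<b$,
\[
\int_a^b\bigl(1-F_C(x+u\one)\bigr)\,du=\E\bigl[\min\{\max\{Z,a\},b\}-a\bigr].
\]
The random variable on the right is Lipschitz in $x$, and ties have probability zero. Differentiating in $x_j$, for $j\in C$, gives
\[
\int_a^b\partial_jF_C(x+u\one)\,du=\Pr(Z=v_j-x_j,\ a<Z<b)=D^C_j(x+a\one)-D^C_j(x+b\one).
\]
This is the first claim. Averaging over $C$ gives (\ref{eq:reform}).
\end{proof}

We repeatedly use the fact that $m$ real functions are linearly independent if and only if their values at some $m$ points form an invertible matrix.

\begin{lemma}\label{lm:rigid}
Let $V\subseteq\R^d$ be open and let $I$ be an open interval containing $0$. Let $g,E_1,\dots,E_m$ be continuously differentiable on $V+I\one$. Suppose that for each $q\in V$, the functions $u\mapsto E_r(q+u\one)$ are linearly independent on $I$, and there is $\kappa(q)\in\R^m$ such that for all $u\in I$,
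\[
g(q+u\one)=\sum_r\kappa_r(q)E_r(q+u\one),\qquad
\nabla g(q+u\one)=\sum_r\kappa_r(q)\nabla E_r(q+u\one).
\]
Then $\kappa$ is locally constant on $V$.
\end{lemma}

\begin{proof}
Given $q$, choose $u_1,\dots,u_m$ so that $[E_r(q+u_l\one)]_{r,l}$ is invertible. It stays invertible near $q$, so $\kappa$ is continuously differentiable by Cramer's rule. Differentiate the first identity in $q_i$ and subtract the $i$th component of the second. This gives $\sum_r\partial_i\kappa_r(q)E_r(q+u\one)=0$ for all $u\in I$. By independence, $\partial_i\kappa(q)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:np}]
We show that $\tilde F_A=F_A$ by induction on $|A|$. The case $A=\emptyset$ is trivial. Fix $A\ne\emptyset$ and suppose $\tilde F_C=F_C$ for all $C\subsetneq A$. Let $G_A$ be the set of $q\in\R^A$ at which the functions $u\mapsto F_C(q+u\one)$, $C\subseteq A$, are linearly independent. It is open and invariant under diagonal shifts. It contains the projection of $G_X$, so it is dense.

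\medskip
\noindent\textit{Step 1.} Fix $q\in G_A$ and take the price sequence given by persistence. Pass to a subsequence along which $\sigma$ and $\tilde\sigma$ converge. For $C\subseteq A$, let $\lambda_C$ and $\tilde\lambda_C$ be the limiting probabilities of $\Gamma\cap A=C$ in the two models. Then $\lambda_A>0$. For each fixed $t$, the conditional demand of any $C'\subseteq X$ converges to that of $C'\cap A$. Hence, on the whole diagonal line through $q$,
\[
\sum_{C\subseteq A}\lambda_CF_C=\sum_{C\subseteq A}\tilde\lambda_C\tilde F_C,\qquad
\sum_{C\subseteq A}\lambda_CD^C=\sum_{C\subseteq A}\tilde\lambda_C\tilde D^C.
\]
By Proposition \ref{prop:reform}, differentiating the second identity along the line gives $\sum\lambda_C\nabla F_C=\sum\tilde\lambda_C\nabla\tilde F_C$ there. If $\tilde\lambda_A=0$, the first identity and the induction hypothesis contradict $q\in G_A$. So we can solve for $\tilde F_A$ and its gradient. On the line through $q$,
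\begin{equation}\label{eq:kappa}
\tilde F_A=\sum_{C\subseteq A}\kappa_C(q)F_C,\qquad
\nabla\tilde F_A=\sum_{C\subseteq A}\kappa_C(q)\nabla F_C,
\end{equation}
with the same coefficients in both. By Lemma \ref{lm:rigid}, $\kappa$ is locally constant on $G_A$.

\medskip
\noindent\textit{Step 2.} We show that $\kappa$ is constant. Fix any $q^0\in\R^A$. By Definition \ref{def:regular}(ii), the vectors $(\partial^\nu F_C(q^0+u\one))_{C\subseteq A}$ span $\R^{2^{|A|}}$ as the multi-index $\nu$ and the scalar $u$ vary. Choose pairs $(\nu_l,u_l)$ that give a basis. They still give a basis at each $q$ in a ball $W$ around $q^0$.

Let $q\in W\cap G_A$. By Step 1, the first identity in (\ref{eq:kappa}) holds with the fixed coefficients $\kappa(q)$ on an open set containing the line through $q$. Therefore
\[
\partial^{\nu_l}\tilde F_A(q+u_l\one)=\sum_{C\subseteq A}\kappa_C(q)\,\partial^{\nu_l}F_C(q+u_l\one)\quad\text{for all }l.
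\]
Solving this system shows that $\kappa$ agrees on $W\cap G_A$ with a smooth function on $W$. That function has zero derivative on a dense open subset, so it is constant. The constants for overlapping balls agree because $G_A$ is dense. As $\R^A$ is connected, $\kappa$ is constant. By continuity, $\tilde F_A=\sum_C\kappa_CF_C$ on all of $\R^A$.

\medskip
\noindent\textit{Step 3.} For $j\in A$, let $x_j\to-\infty$. This gives $\sum_{C\subseteq A\setminus\{j\}}\kappa_CF_C=0$, so these coefficients vanish by linear independence. Hence $\tilde F_A=\kappa_AF_A$, and letting all coordinates tend to $+\infty$ gives $\kappa_A=1$. The induction is complete.

\medskip
Now $\sum_C(\sigma(C|p)-\tilde\sigma(C|p))F_C(p+t\one)=0$ for all $p$ and $t$. So $\sigma=\tilde\sigma$ on $G_X$, and everywhere by continuity.
\end{proof}

For the next lemma, fix $J\subseteq X$ and a finite index set $R$. For each $r\in R$, take a nonempty $C_r\subseteq X$ and a distribution $Q_r$ as in the bounded logit model. Let $f_r(p,t)$ be the sum of (\ref{eq:logit}) over $j\in J\cap C_r$, with $C=C_r$ and $Q=Q_r$.

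\begin{lemma}\label{lm:separate}
There is an open dense set $U\subseteq\R^n$ with the following property. If $p\in U$ and $\sum_ra_rf_r(p,t)=0$ for all $t$ in an open interval, then for every $C$,
\[
\sum_{r:\,C_r=C}a_rf_r(p,t)=0\quad\text{for all }t\in\R.
\]
\end{lemma}

\begin{proof}
Each $f_r$ is real analytic on $\R^{n+1}$. Indeed, by compactness of the support, each real point has a complex neighborhood on which the integrands in (\ref{eq:logit}) are holomorphic and uniformly bounded. In particular, a relation that holds on an interval of $t$ holds for all $t$.

For $R'\subseteq R$, let $\mathcal V_{R'}(p)$ be the span of the functions $f_r(p,\cdot)$, $r\in R'$. Its dimension is the largest order of a nonzero determinant $\det[f_{r_i}(p,t_l)]_{i,l}$ with $r_i\in R'$. Each such determinant is analytic in $p$. So the dimension attains its maximum over $p$ on an open dense set. Let $U$ be the intersection of these sets over all $R'$. Every $\dim\mathcal V_{R'}(p)$ is constant on $U$.

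Fix $k\in X$. Let $R_1=\{r:k\in C_r\}$ and $R_0=R\setminus R_1$. We claim that
\begin{equation}\label{eq:direct}
\mathcal V_{R_0}(p)\cap\mathcal V_{R_1}(p)=\{0\}\quad\text{for all }p\in U.
\end{equation}
This is equivalent to $\dim\mathcal V_R(p)=\dim\mathcal V_{R_0}(p)+\dim\mathcal V_{R_1}(p)$. It therefore suffices to prove it at one point of $U$, and hence on some nonempty open set of prices.

Write
\[
f_r(p,t)=\int\frac{w}{1+e^{\beta(t-\tau)}}\,dQ_r,\qquad
\tau=\frac1\beta\log\sum_{j\in C_r}e^{\delta_j-\alpha_jp_j},
\]
where $w\in[0,1]$ does not depend on $t$. Let $b>0$ be a lower bound for $\beta$ on all the supports. For complex $z$,
\[
\left|\frac1{1+e^{\beta(z-\tau)}}\right|\le
\begin{cases}
1/(1-e^{-b})&\text{if }\operatorname{Re}z\le\tau-1,\\
1/(e^{b(\operatorname{Re}z-\tau)}-1)&\text{if }\operatorname{Re}z\ge\tau+1.
\end{cases}
\]
Restrict to $|p_j|<1$ for $j\ne k$. For $r\in R_0$, $\tau$ does not involve $p_k$, so $\tau\le M$ on the supports for some constant $M$. For $r\in R_1$, we have $\tau\ge(\delta_k-\alpha_kp_k)/\beta$. So $\tau\ge M+3$ on the supports once $p_k$ is negative enough.

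At such prices, each element of $\mathcal V_{R_1}(p)$ extends to a bounded holomorphic function on $\operatorname{Re}z<M+2$. Each element of $\mathcal V_{R_0}(p)$ extends to a bounded holomorphic function on $\operatorname{Re}z>M+1$, and tends to zero as $t\to+\infty$. For a function in both spaces, the two extensions agree on the interval $(M+1,M+2)$, and hence on the strip where both are defined. Together they form a bounded entire function. By Liouville's theorem it is constant, and the constant is zero. This proves (\ref{eq:direct}).

Thus, at $p\in U$, any relation $\sum_ra_rf_r(p,\cdot)=0$ splits into two relations, one over the $r$ with $k\in C_r$ and one over the rest. Applying this for $k=1,\dots,n$ in turn isolates each set $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:logit}]
Take two populations. Let $r$ index all pairs of a class $h$, in either population, and a nonempty set $C$. Set $a_r(p)=m_h\sigma_h(C|p)$ for the first population, and $a_r(p)=-\tilde m_h\tilde\sigma_h(C|p)$ for the second.

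For (1), take $J=X$. Equal default shares mean that $\sum_ra_r(p)f_r(p,t)=0$ on $P\times T$. By Lemma \ref{lm:separate}, for $p\in P\cap U$ and every nonempty $C$,
\begin{equation}\label{eq:split}
\sum_{r:\,C_r=C}a_r(p)f_r(p,t)=0\quad\text{for all }t\in\R.
\end{equation}
By continuity this holds for all $p\in P$. As $t\to-\infty$, each $f_r\to1$. So $\sigma(C|p)=\tilde\sigma(C|p)$ for nonempty $C$, and hence also for $C=\emptyset$.

For (2), take $J=\{j\}$. Then (\ref{eq:split}) says that the probability of considering $C$ and choosing $j$ is the same in both populations. Together with (1), this gives the joint distribution.

With one class, divide by $\sigma(X|p)$ on the open set where it is positive. The conditional demands for $C=X$ then agree on an open set, and everywhere by analyticity. Letting $p_k\to\infty$ for $k\notin C$ gives the conditional demand for $C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:generic}]
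Independence at one point means that some determinant $\det[F_C(p+u_l\one)]_{C,l}$ is nonzero there. If $F$ is analytic, this determinant is nonzero for a dense set of $p$, which gives (i). An analytic function that vanishes to infinite order at a point is zero, which gives (ii).

Let $F^0$ be the standard normal distribution on $\R^n$, and let $p$ have distinct subset sums. As $u\to-\infty$,
\[
\log F^0_C(p+u\one)=-|C|u^2/2-u\sum_{j\in C}p_j+O(\log|u|).
\]
The ratio of any two of these functions tends to $0$ or $\infty$, so they are independent. Fix a determinant that is nonzero for $F^0$.

For (1), any distribution with a density is approximated by its convolutions with normal distributions, which are analytic. For analytic $F$, the determinant for $(1-\lambda)F+\lambda F^0$ is a nonzero polynomial in $\lambda$. So this mixture is regular for all small $\lambda>0$. Openness holds because each determinant is continuous in $F$.

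For (2), the determinant is analytic on the connected set of positive definite covariance matrices and is nonzero at the identity. It therefore vanishes only on a null set. Translations preserve regularity.

For (3), $v_j=(\delta_j+\varepsilon_j-\varepsilon_0)/\beta$ has a positive joint density. For $C\ne\emptyset$, the function $1-F_C(p+t\one)$ has the form $f_r$ with $J=X$, so $F$ is analytic. Suppose $\sum_Cc_CF_C(p+t\one)=0$ for all $t$, at some $p\in U$. Letting $t\to\infty$ gives $\sum_Cc_C=0$, so $\sum_{C\ne\emptyset}c_C(1-F_C(p+t\one))=0$. Lemma \ref{lm:separate} gives $c_C=0$ for $C\ne\emptyset$, and then $c_\emptyset=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
On $P\times P$, write $S(q,p)=\sum_{r=1}^ma_r(q)D^r(p)$. Here the $a_r$ are linear combinations of the $\sigma_h(C|\cdot)$ with $C\neq\emptyset$, the $D^r$ are linear combinations of the $D^{h,C}$, and $m$ is minimal. By minimality, each family is linearly independent on $P$. Put $E_r=\one\cdot D^r$. By richness, the $a_r$ are linearly independent on every diagonal segment in $P$, and so are the $E_r$. Since $\one\cdot D^{h,C}=1-F^h_C$, each $E_r$ is smooth, and Proposition \ref{prop:reform} gives
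\begin{equation}\label{eq:grad}
\frac{d}{du}D^r(q+u\one)=\nabla E_r(q+u\one).
\end{equation}
Use tildes for a second rich population with the same shares.

Around any point of $P$, choose a ball $V$ and an interval $I=(-\epsilon,\epsilon)$ such that $V+I\one\subseteq P$ and $(-2\epsilon,2\epsilon)\subseteq T$. For $q\in V$ and $u,u'\in I$, the value $S(q+u\one,q+u'\one)=\rho(q+u\one,u'-u)$ is observed. Hence
\begin{equation}\label{eq:kernel}
\sum_ra_r(q+u\one)D^r(q+u'\one)=\sum_l\tilde a_l(q+u\one)\tilde D^l(q+u'\one).
\end{equation}
As $u$ varies, the vectors $a(q+u\one)$ span $\R^m$. So the left sides, as functions of $u'$, span the space with basis $D^r(q+u'\one)$, $r\le m$. The same holds on the right. Therefore $\tilde m=m$, and there is a matrix $M(q)$ such that
\[
\tilde D^l(q+u\one)=\sum_rM_{lr}(q)D^r(q+u\one)\quad\text{for }u\in I.
\]
Summing the components gives the same relation between $\tilde E_l$ and the $E_r$. Differentiating in $u$ and using (\ref{eq:grad}) gives it for their gradients. By Lemma \ref{lm:rigid}, $M$ is constant on $V$.

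The $D^r$ are independent on every open subset of $P$, so overlapping balls give the same matrix. Hence $\tilde D^l=\sum_rM_{lr}D^r$ on $P$ for one constant $M$. Setting $u=0$ in (\ref{eq:kernel}) now gives $a_r=\sum_l\tilde a_lM_{lr}$ on $P$. It follows that $\tilde S=S$ on $P\times P$.

If $P=\R^n$, then $1-\one\cdot S(q,x)=\Pr(v_j\le x_j\text{ for all }j\in\Gamma\,|\,q)$ is known for all $x$. This is the distribution function of the vector that equals $v_j$ for $j\in\Gamma$ and $-\infty$ otherwise. It determines the joint distribution of $\Gamma$ and $(v_j)_{j\in\Gamma}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:wake}]
Fix $j$ and $q\in\R$, and take limits as in Step 1 of the proof of Theorem \ref{thm:np} with $A=\{j\}$. For all $t$,
\[
\mu(t)\lambda\,(1-F_j(q+t))=\tilde\mu(t)\tilde\lambda\,(1-\tilde F_j(q+t)),
\]
where $\lambda>0$ and $\tilde\lambda$ do not depend on $t$. All factors are positive. Divide this equation by its version at $t=0$ and let $q\to-\infty$. We obtain $\tilde\mu=c\mu$ for a constant $c>0$.

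Define $\hat\sigma(C|p)=c\,\tilde\sigma(C|p)$ for $C\ne\emptyset$, and choose $\hat\sigma(\emptyset|p)$ so that the weights sum to one. Then $(F,\sigma)$ and $(\tilde F,\hat\sigma)$ generate the same $\rho$. The weight $\hat\sigma(\emptyset|p)$ may be negative. However, the proof of Theorem \ref{thm:np} uses only that the weights of the second model are bounded, continuous, and sum to one. So $\tilde F=F$ and $\hat\sigma=\sigma$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:det}]
We have $\Gamma\subseteq A$ exactly when no alternative that reaches $X\setminus A$ is noticed. Thus
\[
\log\Pr(\Gamma=\emptyset)-\log\Pr(\Gamma\subseteq A)=\sum_{\emptyset\ne B\subseteq A}\log\gamma_B,
\]
and M\"obius inversion gives each $\gamma_B$. Note that $\gamma_B<1$ exactly when $B=\N^+(x)\cap X$ for some $x$. If $j\N^+k$, then every such $B$ that contains $j$ also contains $k$. If not, then $B=\N^+(j)\cap X$ contains $j$ but not $k$.
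\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rand}]
Let $o_j=\pi_j/(1-\pi_j)$. Then
\[
\sigma(\emptyset|p)=\prod_j\frac1{1+o_j},\qquad
\frac{\sigma(\{j\}|p)}{\sigma(\emptyset|p)}=o_j\prod_{k\ne j}(1-\ell_{jk}).
\]
Given $p$, change only $p_j$, so that $o_j$ becomes some $o_j'\ne o_j$. The two formulas reveal $b=(1+o_j')/(1+o_j)$ and $a=o_j'/o_j$. These differ, and $o_j=(b-1)/(a-b)$. So $\pi_j$ is determined. Next,
\[
\frac{\sigma(\{j,k\}|p)}{\sigma(\emptyset|p)}=\bigl(o_jo_k+\ell_{jk}o_j+\ell_{kj}o_k\bigr)\prod_{i\ne j,k}(1-\ell_{ji})(1-\ell_{ki}).
\]
The last product is a positive constant, and $o_jo_k$, $o_j$, $o_k$ are linearly independent on $P$. Ratios of their coefficients give $\ell_{jk}$ and $\ell_{kj}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:local}]
The functions $1-F_C$, $C\ne\emptyset$, are linearly independent on $P$. To see this, take a maximal $C$ with nonzero coefficient in a relation, and differentiate once in each coordinate of $C$. This makes the density of $v_C$ vanish on a box, a contradiction.

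By Theorem \ref{thm:local}, the span of the functions $\one\cdot S(\cdot,p)$, $p\in P$, is identified. By the independence just shown, adding the constants to this span gives the span $\mathcal W$ of all $\sigma(C|\cdot)$. By M\"obius inversion, $\mathcal W$ is also spanned by
\[
\Pr(\Gamma\cap A=\emptyset\,|\,q)=\prod_{j\in H(A)}\bigl(1-\pi_j(q_j)\bigr),\qquad H(A)=\{j:\N^+(j)\cap A\ne\emptyset\},
\]
as $A$ ranges over subsets of $X$. Products over distinct sets are linearly independent, because each $\pi_j$ is nonconstant. So a combination of them depends on $q_k$ exactly when a set containing $k$ has nonzero coefficient. If $j\N^+k$, then every $H(A)$ containing $k$ contains $j$. If not, then $H(\{k\})$ contains $k$ but not $j$. Therefore $j\N^+k$ if and only if every function in $\mathcal W$ that depends on $q_k$ also depends on $q_j$.
\end{proof}

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
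\item Abaluck, J. and A. Adams-Prassl (2021): ``What Do Consumers Consider Before They Choose? Identification from Asymmetric Demand Responses,'' \emph{Quarterly Journal of Economics}, 136, 1611--1663.
\item Agarwal, N. and P. Somaini (2025): ``Demand Analysis under Latent Choice Constraints,'' NBER Working Paper 29993, revised.
\item Aguiar, V. H. and N. Kashaev (2021): ``Identification and Estimation of Discrete Choice Models with Unobserved Choice Sets,'' arXiv:1907.04853.
\item Allen, R. (2024): ``Exogenous Consideration and Extended Random Utility,'' arXiv:2405.13945.
\item Barseghyan, L., F. Molinari, and M. Thirkettle (2021): ``Discrete Choice under Risk with Limited Consideration,'' \emph{American Economic Review}, 111, 1972--2006.
\item Bhattacharya, D. and R. J. Martin (2026): ``Unobserved Consideration and Consumer Welfare,'' arXiv:2611.07774.
\item Fox, J. T., K. Kim, S. P. Ryan, and P. Bajari (2012): ``The Random Coefficients Logit Model Is Identified,'' \emph{Journal of Econometrics}, 166, 204--212.
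\item Heckman, J. J. and B. E. Honor\'e (1990): ``The Empirical Content of the Roy Model,'' \emph{Econometrica}, 58, 1121--1149.
\item Hu, Y. (2008): ``Identification and Estimation of Nonlinear Models with Misclassification Error Using Instrumental Variables: A General Solution,'' \emph{Journal of Econometrics}, 144, 27--61.
\item Kempe, D., J. Kleinberg, and \'E. Tardos (2003): ``Maximizing the Spread of Influence through a Social Network,'' \emph{Proceedings of KDD}, 137--146.
\item Li, J., R. Tang, and M. Zhang (2026): ``Associative Networks in Decision Making,'' arXiv:2608.09739.
\item Manzini, P. and M. Mariotti (2014): ``Stochastic Choice and Consideration Sets,'' \emph{Econometrica}, 82, 1153--1176.
\item Tsiatis, A. (1975): ``A Nonidentifiability Aspect of the Problem of Competing Risks,'' \emph{Proceedings of the National Academy of Sciences}, 72, 20--22.
\end{list}

\end{document}
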